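\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Eb}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ot}{\widetilde O}
\newcommand{\veps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dv}{\operatorname{div}}

\title{The critical window for scalability of random frames}
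\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P_{M,N}$ be the probability that $M$ independent uniform unit vectors in $\R^N$ can be rescaled to form a tight frame. We determine the transition of $P_{M,N}$ from $0$ to $1$. It is centered at $M=N^2+(1+\frac4{3\pi})N$, has width $N$, and has a Gaussian profile. The proof expresses $P_{M,N}$ exactly as a mixture of Wendel-type binomial tails and locates the mixing parameter by means of a two-matrix integral. We also identify, in every fixed dimension, the exponential rate at which $P_{M,N}$ tends to $1$.
\end{abstract}
\maketitle

\section{Introduction}
Tight frames allow a signal to be recovered from its coefficients without inverting a matrix. When a frame is not tight, one may try to make it so by changing only the lengths of its vectors. This paper determines how much redundancy a random frame needs for the attempt to succeed.

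\subsection{Scalability of Random Frames}
Following \cite{kopt}, unit vectors $\varphi_1,\dots,\varphi_M\in\R^N$ form a \emph{scalable} frame if $\sum_ic_i\varphi_i\varphi_i^T=I$ for some $c_i\ge0$. Let $P_{M,N}$ be the probability of this event when the vectors are independent and uniform on the unit sphere. Throughout, $N\ge2$ and
\[
d:=\frac{N(N+1)}2-1,\qquad n:=d-1 .
\]
Chen, Kutyniok, Okoudjou, Philipp and Wang \cite[Theorem 4.9]{ckopw} showed that $P_{M,N}>0$ exactly when $M>d$. They also gave upper and lower bounds for $1-P_{M,N}$ that are exponential in $M$. The two exponents differ, and the upper bound is informative only when $M$ is superexponential in $N$.

\subsection{How Many Vectors Are Needed?}
Scalability means that the convex hull of the matrices $\varphi_i\varphi_i^T-I/N$, which lie in a space of dimension $d$, contains the origin. Three lines of work bear on this question.
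\begin{itemize}
\item \emph{Necessary redundancy.} For a symmetric law in general position, Wendel \cite{wendel} proved that the convex hull of $M$ samples contains the origin with probability $\Pr(\Bin(M-1,\frac12)\ge d)$. Wagner and Welzl \cite{ww} showed that this is an upper bound without symmetry; see \cite{hlo} for singular laws. Hence $(1-o(1))N^2$ vectors are necessary.
\item \emph{Sufficient redundancy.} Hayakawa, Lyons and Oberhauser \cite{hlo} bounded the number of samples in terms of the halfspace depth of the origin. For our law this depth was computed by Paindaveine and Van Bever \cite{pvb1,pvb2}, and it tends to $0.3173\ldots$ as $N\to\infty$. Together with the recursion in \cite{hlo}, this shows that $1.58N^2$ vectors suffice. We know of no better bound.
\item \emph{Ellipsoid fitting.} For this different feasibility problem with rank-one data, the threshold $(1+o(1))N^2/4$ was recently established in \cite{cptx,ks,mw}, after the approximate version in \cite{bm}. Those theorems concern the leading order of the threshold.
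\end{itemize}

\subsection{Our Contributions}
Let $\mathcal G$ be the standard normal distribution function. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{e:main}
P_{M,N}=\mathcal G\left(\frac{M-N^2-N}{N}-\frac4{3\pi}\right)+O(N^{-1/5})
\end{equation}
uniformly in $M$. This gives the threshold $N^2$, its second-order term, the width of the window and the limit law. Wendel's formula would predict \eqref{e:main} without the term $4/(3\pi)$, so the asymmetry of the matrices $\varphi_i\varphi_i^T-I/N$ is visible at exactly the scale of the window. Theorem \ref{thm:main} also shows that the failure probability is exponentially small once $M\ge(1+\veps)N^2$, and it closes the gap between the two exponents in \cite{ckopw}.

\subsection{Expected Impact}
We point out two possible uses.
\begin{itemize}
\item \emph{Constructions of tight frames:} For large $N$, formula \eqref{e:main} tells, to within $o(N)$, how many random vectors to draw for a prescribed probability of success.
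\item \emph{Random convex hulls:} Proposition \ref{p:mix} holds for any law in general position whose samples eventually enclose the origin. It reduces the critical window to the study of one random hyperplane, and for that purpose estimates that are accurate only up to factors $e^{o(\sqrt d)}$ can be enough.
\end{itemize}

\subsection{Outline}
Section \ref{sec:wendel} introduces this hyperplane and finds the threshold to first order. Section \ref{sec:mat} collects estimates for random traceless matrices. Section \ref{sec:dens} bounds the density of the normal vector of the hyperplane, and Section \ref{sec:prob} contains the main theorem.

\section{A Wendel formula for scalability}\label{sec:wendel}
In this section we rewrite $P_{M,N}$ as a mixture of binomial tails and show that the mixing parameter is close to $1/2$.

Let $V$ be the $d$-dimensional space of traceless symmetric $N\times N$ matrices, and let $\Sb$ be its unit sphere for the Frobenius norm $|\cdot|$. The operator norm is $\|\cdot\|$. We write $\co$ and $\pos$ for convex and positive hulls. The letters $c,C$ denote positive constants that do not depend on $N$, and $\Ot(x)$ denotes a quantity bounded by $x(\log N)^C$. In asymptotic estimates $N$ is assumed large. We put
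\[
\ell:=\log N,\qquad \delta_N:=\ell N^{-1/2},\qquad \gamma:=\frac2{3\sqrt\pi}.
\]

\subsection{The Last Separating Hyperplane}
For a standard Gaussian vector $g\in\R^N$, set
\[
X:=2^{-1/2}\left(gg^T-|g|^2I/N\right),\qquad p(A):=\Pr(\ip AX<0)\quad(A\in V\setminus\{0\}).
\]
For $A\in\Sb$, the variable $\ip AX=g^TAg/\sqrt2$ has no atoms, mean $0$, variance $1$, and fourth moment at most $15$. Let $X_1,X_2,\dots$ be independent copies of $X$. Almost surely any $d$ of them are linearly independent. Since positive multiples of the $X_i$ do not affect whether their convex hull contains $0$,
\[
P_{M,N}=\Pr(T\le M),\qquad T:=\min\{M:0\in\co(X_1,\dots,X_M)\}.
\]
We have $T<\infty$ almost surely, because $P_{d+1,N}>0$.

Let $(Y_+,Y_1,\dots,Y_n,Y_-)$ be a further tuple of independent copies of $X$. Let $\mathcal S$ be the event that its convex hull contains $0$, and let $A_0\in\Sb$ be the normal to $Y_1,\dots,Y_n$ with $\ip{A_0}{Y_-}<0$. The next proposition is a sequential relative of the integral representation in \cite{ww}.

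\begin{proposition}\label{p:mix}
Almost surely there is a unique $n$-element set $S\subset\{2,\dots,T-1\}$ with the following two properties. The convex hull of $\Sigma:=(X_1,(X_i)_{i\in S},X_T)$ contains $0$; and the unit normal $\bA$ to $(X_i)_{i\in S}$ with $\ip\bA{X_T}<0$ satisfies $\ip\bA{X_i}\ge0$ for all $i<T$. Moreover:
\begin{enumerate}
\item[(i)] The law of $\Sigma$ has density $\one_{\mathcal S}\,p(A_0)^{-d}$ with respect to that of $(Y_+,Y_1,\dots,Y_n,Y_-)$.
\item[(ii)] Given $\Sigma,T,S$, the remaining $X_i$ with $i<T$ are independent, with the law of $X$ conditioned on $\ip\bA X>0$.
\item[(iii)] With $\bp:=p(\bA)$, we have $\Pr(T\le M\mid\Sigma)=\Pr(\Bin(M-1,\bp)\ge d\mid\bp)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By general position, the conditions $T\le M$, $\pos(X_1,\dots,X_M)=V$, and $-X_1\in\pos(X_2,\dots,X_M)$ are equivalent. So the ray $-X_1-tX_T$, $t\ge0$, enters the polyhedral cone $\pos(X_2,\dots,X_{T-1})$ at some time $t_0>0$. One of the inequalities $\ip\bA\cdot\ge0$ defining the cone fails just before $t_0$ and is an equality at $t_0$. Hence $\ip\bA{X_T}<0<\ip\bA{X_1}$. The entry point is a nonnegative combination of those $X_i$ that lie in $\bA^\perp$. By general position there are exactly $n$ of these, and all coefficients are positive. This gives $S$.

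Conversely, suppose that a set $S$ has the two properties with an integer $M$ in place of $T$. Then $\pos(X_1,\dots,X_{M-1})\ne V$, so $T=M$. The ray meets the face $\pos(X_i:i\in S)$ in its relative interior, and $\bA$ is negative on the ray before that point. That point is therefore the entry point, and it determines $S$.

Consequently, for bounded measurable $F$,
\[
\Eb[F(\Sigma);\,T=M]=\binom{M-2}{n}\Eb\left[F(Y_+,\dots,Y_-)\,\one_{\mathcal S}\,(1-p(A_0))^{M-2-n}\right],
\]
and the description of the event also gives (ii). Summing over $M$ gives (i), since $\sum_{j\ge0}\binom{n+j}n(1-p)^j=p^{-d}$. It follows that $\Pr(T=M\mid\Sigma)=\binom{M-2}{d-1}\bp^d(1-\bp)^{M-1-d}$. Thus $T-1$ is conditionally distributed as the time of the $d$th success in Bernoulli trials with parameter $\bp$, which is (iii).
\end{proof}

\begin{example}
For $N=2$ the law of $X$ is symmetric, so $\bp=1/2$. As $d=2$, we recover the formula $P_{M,2}=1-M2^{1-M}$ of \cite[Example 4.6]{ckopw}.
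\end{example}

\subsection{The Characteristic Function}
For $Z\in V$ with eigenvalues $z_j$,
\[
\psi(Z):=\Eb e^{i\ip ZX}=\det(I-i\sqrt2Z)^{-1/2},\qquad|\psi(Z)|=\prod_j(1+2z_j^2)^{-1/4}.
\]
From $x-x^2/2\le\log(1+x)\le x$ for $x\ge0$ we obtain
\begin{equation}\label{e:mod}
0\le|\psi(Z)|-e^{-|Z|^2/2}\le\tfrac12\tr Z^4\,|\psi(Z)|.
\end{equation}
For $A\in\Sb$ put $a(A):=\int_0^\infty r|\psi(rA)|\,dr\in[1,\infty]$.

\begin{lemma}\label{l:edge}
If $A\in\Sb$ and $\|A\|\le1/10$, then
\[
2p(A)=1+\gamma\tr A^3+O(\|A\|\tr A^4),\qquad a(A)\le1+C\tr A^4 .
\]
In particular, $|p(A)-\frac12|\le C\|A\|/|A|$ for all nonzero $A\in V$.
\end{lemma}
\begin{proof}
Concavity of the logarithm gives $|\psi(tA)|\le(1+t^2/50)^{-25}$, so the bound on $a$ follows from \eqref{e:mod}. If $\lambda_j$ are the eigenvalues of $A$, the argument of $\psi(tA)$ is
\[
\tfrac12\sum_j\arctan(\sqrt2t\lambda_j)=-\tfrac{\sqrt2}3t^3\tr A^3+O(t^5\|A\|\tr A^4).
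\]
Insert this and \eqref{e:mod} into the inversion formula $2p(A)=1-\frac2\pi\int_0^\infty\operatorname{Im}\psi(tA)\,\frac{dt}t$. The main term is $\frac{2\sqrt2}{3\pi}\tr A^3\int_0^\infty t^2e^{-t^2/2}dt=\gamma\tr A^3$. The errors are $O(\|A\|\tr A^4)$, because $|\tr A^3|\le\|A\|$ and $(\tr A^3)^2\le\tr A^4$.
\end{proof}

\subsection{The Threshold to First Order}
We start with a version, for convex sets, of the recursion in \cite{hlo}.

\begin{lemma}\label{l:helly}
Let $0<\veps\le1$, and let $\mathcal C\subset V\setminus\{0\}$ be a compact convex set on which $p\ge\frac12-\frac\veps{100}$. Let $q_m$ be the probability that some $A\in\mathcal C$ satisfies $\ip A{X_i}\ge0$ for all $i\le m$. Then $q_m\le e^{-\veps^2d/100}$ for $m\ge(2+\veps/2)d$ and $N\ge N_0(\veps)$.
\end{lemma}
\begin{proof}
When such matrices exist, let $A_m$ be the one of least norm. Apply Helly's theorem to $\{A\in\mathcal C:|A|<|A_m|\}$ and the $m$ halfspaces. It shows that some set of at most $d$ constraints already has minimizer $A_m$. So at most $d$ constraints change the minimizer when deleted individually. By exchangeability, the probability that $A_m$ exists and differs from $A_{m-1}$ is at most $\frac dmq_m$. Therefore
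\[
q_m\le\left(\tfrac12+\tfrac\veps{100}\right)q_{m-1}+\tfrac dmq_m.
\]
For $m\ge(2+\veps/4)d$ this gives $q_m\le(1-\veps/20)q_{m-1}$, and we iterate.
\end{proof}

The next proof splits a matrix into a low-rank head and a part of small operator norm, and treats the heads by a net and McDiarmid's inequality. This device is used by Misiakiewicz and Wen \cite{mw}. In place of their Gaussian comparison, we average over rotated heads.

\begin{proposition}\label{p:rough}
For $0<\veps\le1$ there is $c=c(\veps)>0$ such that, for large $N$,
\[
\Pr(T>(2+\veps)d)\le e^{-cd},\qquad\Pr(\bp<\tfrac12-\veps)\le2e^{-cd}.
\]
\end{proposition}
\begin{proof}
The second bound follows from the first and Proposition \ref{p:mix}(iii). Let $M=\lfloor(2+\veps)d\rfloor\le3d$. By the Paley--Zygmund inequality, there is an absolute $\kappa>0$ with $\Pr(\ip AX\ge\kappa)\ge\kappa$ on $\Sb$. We will choose a small $\xi\le\kappa/8$ and then a large integer $k$, both depending only on $\veps$.

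Call a symmetric matrix $H$ a \emph{head} if it has rank at most $k^2$ and $|H|\le1$. Let $D_H$ be the minimum, over $A\in V$ with $\|A-H\|\le2/k$, of
\[
\#\{i\le M:\ip A{X_i}<0\}+\big(\kappa d/2-\#\{i\le M:\ip A{X_i}\ge\kappa\}\big)_+ .
\]
Each $A\in\Sb$ is within $1/k$ of a head in operator norm. The heads have a $1/k$-net of size $e^{C_kN}$. By Proposition \ref{p:mix}(ii), the event $T>M$ implies, outside an event of probability $e^{-cd}$, that $\ip\bA{X_i}\ge\kappa$ for at least $\kappa d/2$ indices $i\le M$. In that case $D_H=0$ for some $H$ in the net. Changing one $X_i$ changes $D_H$ by at most $2$. By McDiarmid's inequality and a union bound, it therefore suffices to prove that every head satisfies
\begin{equation}\label{e:claim}
\Pr(D_H>\xi d/k)\ge1/(2k),
\end{equation}
since this gives $\Eb D_H\ge\xi d/(2k^2)$.

Suppose that \eqref{e:claim} fails. Choose orthogonal conjugates $H_1,\dots,H_k$ of $H$ with mutually orthogonal ranges. Each $D_{H_j}$ has the law of $D_H$, so with probability at least $1/2$ all of them are at most $\xi d/k$. On this event let $A_1,\dots,A_k$ be minimizers and let $\bar A$ be their average. Then $\|\bar A\|\le3/k$. The set $J_1$ of indices at which some $\ip{A_j}{X_i}$ is negative has at most $\xi d$ elements. Outside $J_1$, the numbers $\ip{\bar A}{X_i}$ are nonnegative and have sum at least $\kappa^2d/4$. Let $J_2$ index the $\lceil\xi d\rceil$ largest of them. Then $\bar A$ lies in
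\[
\mathcal C(J_2):=\Big\{A\in V:\|A\|\le3/k,\ \sum_{i\in J_2}\ip A{X_i}\ge\xi\kappa^2d/12\Big\}.
\]
Symmetrization and contraction \cite[Chapters 4 and 6]{lt} give
\[
\Eb\sup_{A\in\Sb}\sum_{i\le M}|\ip A{X_i}|\le M+4\sqrt{Md}\le10d.
\]
So with probability at least $1/4$ there are disjoint $J_1,J_2$, each of size at most $\lceil\xi d\rceil$, such that $|\sum_{i\in J_2}X_i|\le40d$ and some point of $\mathcal C(J_2)$ satisfies $\ip A{X_i}\ge0$ for all $i\le M$ outside $J_1\cup J_2$.

Choose $\xi\le\veps/6$ so small that the number of pairs $(J_1,J_2)$ is at most $e^{\veps^2d/200}$. Fix a pair and condition on $(X_i)_{i\in J_2}$. If $|\sum_{i\in J_2}X_i|\le40d$, then $|A|\ge\xi\kappa^2/480$ on $\mathcal C(J_2)$. By Lemma \ref{l:edge}, $p\ge\frac12-\frac\veps{100}$ there once $k$ is large. Lemma \ref{l:helly} and a union bound now give $1/4\le e^{-\veps^2d/200}$, a contradiction.
\end{proof}

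\section{Estimates for random traceless matrices}\label{sec:mat}
In this section, $(A,B)$ is a uniformly distributed orthonormal pair in $V$. We describe its typical behavior and then bound the contribution of atypical pairs to the integrals of Section \ref{sec:dens}.

\subsection{Typical Pairs}
For a word $\mathsf w$ of length four in $A$ and $B$, let $\nu(\mathsf w)$ be the number of noncrossing pairings of equal letters. Thus $\nu(A^4)=\nu(B^4)=2$, $\nu(A^2B^2)=1$, and $\nu(ABAB)=\nu(A^3B)=\nu(AB^3)=0$. Call an orthonormal pair \emph{typical} if
\[
\|A\|,\|B\|\le C_0N^{-1/2},\qquad|\tr\mathsf v|\le C_0N^{-3/2},\qquad|\tr\mathsf w-\nu(\mathsf w)/N|\le C_0N^{-3/2}
\]
for all words $\mathsf v$ of length three and $\mathsf w$ of length four.

For a suitable absolute $C_0$, typical pairs have probability at least $1/2$. Indeed, $(A,B)$ is obtained by orthonormalizing the traceless parts of two independent GOE matrices. When these are scaled to have limiting spectrum $[-2,2]$, their operator norms are bounded in probability, and the trace of a fixed word is $N$ times its free limit plus a term bounded in probability (see \cite{agz}). The orthonormalization changes the coefficients by a relative amount of order $1/N$.

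Let $\Delta(A,B)$ be the Euclidean distance to the set of typical pairs. Let $\Delta(A)\le\Delta(A,B)$ be the distance from $A$ to the set of their first components. Concentration of measure on $SO(d)$ \cite[Section 4.4]{agz} gives
\begin{equation}\label{e:conc}
\Pr(\Delta(A,B)>x)\le Ce^{-c_1dx^2},\qquad\Eb e^{c_1d\Delta(A,B)^2/2}\le C,
\end{equation}
with an absolute $c_1>0$.

\begin{lemma}\label{l:typ}
{\rm(i)} If $\Delta(A,B)\le3\delta_N$, then $\|A\|,\|B\|=O(\delta_N)$, and
\[
\tr\mathsf v=O(\ell/N),\qquad\tr\mathsf w=\nu(\mathsf w)/N+\Ot(N^{-3/2})
\]
for words of length three and four. The assertions involving only $A$ hold if $\Delta(A)\le3\delta_N$.

{\rm(ii)} If $\delta>0$ is fixed and $\|A\|\le\delta$, then, with an absolute $C$,
\[
|\tr A^3|\le C\big(N^{-1}+N^{-1/2}\Delta(A)+\delta\Delta(A)^2\big),\qquad\tr A^4\le C\big(N^{-1}+\delta^2\Delta(A)^2\big).
\]
\end{lemma}
\begin{proof}
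Expand a word of length $k$ around the nearest typical point. Terms with one factor of the perturbation are $O(N^{-(k-2)/2}\Delta)$. Terms with at least two such factors are $O(\delta_N^{k-2}\Delta^2)$ in case (i) and $O(\delta^{k-2}\Delta^2)$ in case (ii). For the last inequality, use instead $\tr(Z+Z')^4\le8\tr Z^4+8\|Z'\|^2|Z'|^2$.
\end{proof}

We will twice use the following consequence of the divergence theorem on a spherical shell:
\begin{equation}\label{e:div}
\int_{|x|=1}\dv W=0\quad\text{if $W$ is smooth on $\R^k\setminus\{0\}$ and homogeneous of degree $1-k$.}
\end{equation}

\begin{lemma}\label{l:mgf}
Uniformly for $|\lambda|\le1$,
\[
\Eb\left[e^{\lambda d\tr A^3};\,\Delta(A)\le2\delta_N\right]\le\exp\left(\tfrac34\lambda^2N+\Ot(\sqrt N)\right).
\]
\end{lemma}
\begin{proof}
Take a smooth $\eta:\Sb\to[0,1]$ that equals $1$ where $\Delta\le2\delta_N$, vanishes where $\Delta\ge3\delta_N$, and has $|\nabla\eta|\le\sqrt N$. Extend $F=\eta e^{\lambda d\tr A^3}$ homogeneously of degree $0$, and put $f(\lambda)=\Eb F$. Let $W(A)=(A^2-|A|^2I/N)/|A|$. The divergence of the numerator is a conjugation-invariant linear function on $V$, and hence vanishes. So on $\Sb$ we have $\dv W=-\tr A^3$ and $\ip AW=\tr A^3$. Applying \eqref{e:div} to $|A|^{-d}FW$ yields
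\[
(d+1)\Eb[F\tr A^3]=3\lambda d\,\Eb\left[F\left(\tr A^4-\tfrac1N-(\tr A^3)^2\right)\right]+\Eb\left[e^{\lambda d\tr A^3}\ip{\nabla\eta}W\right].
\]
By Lemma \ref{l:typ}(i), the expression in parentheses is $1/N+\Ot(N^{-3/2})$ on the support of $F$. By the same lemma and \eqref{e:conc}, the last term has modulus at most $e^{C\ell N-c\ell^2N}$. Hence
\[
\left|f'(\lambda)-\tfrac32\lambda Nf(\lambda)\right|\le\Ot(\sqrt N)f(\lambda)+1.
\]
Since $f(0)\le1$, Gronwall's inequality proves the claim.
\end{proof}

\subsection{Atypical Pairs}
Let $\sigma_m(Z)$ be the Frobenius distance from $Z$ to the matrices of rank at most $m$. Define
\[
\mu(A,B):=\frac1{2\pi}\int_{\R^2}|\psi(tA+wB)|\,dt\,dw\ \ge1 .
\]
This is the average of $a$ over the unit circle of the plane spanned by $A$ and $B$.

\begin{lemma}\label{l:sigma}
For $Z\in V$, $A\in\Sb$ and $m\ge1$,
\begin{gather}
|\psi(Z)|\le(1+2\|Z\|^2)^{-1/4}\left(1+2\sigma_m(Z)^2/m\right)^{-m/4},\label{e:group}\\
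\int_\R|\psi(Z+sA)|\,ds\le C/\sigma_8(A).\label{e:line}
\end{gather}
For fixed $m$, $0<b<1$ and $k>0$, and uniform $A$, we have $\Eb\,\sigma_m(A)^{-bd}\le e^{CN\ell}$ and $\Eb\,\sigma_m(A)^{-k}\le C$.
\end{lemma}
\begin{proof}
Order the eigenvalues by decreasing modulus, and group the indices $j\ge2$ by their residue modulo $m$. In each class, $\sum z_j^2\ge\sigma_m(Z)^2/m$. This gives \eqref{e:group}. Next,
\[
|s-s'|\,\sigma_8(A)\le\sigma_4(Z+sA)+\sigma_4(Z+s'A).
\]
So the set of $s$ with $\sigma_4(Z+sA)\le x$ has length at most $2x/\sigma_8(A)$, and \eqref{e:line} follows from \eqref{e:group} with $m=4$.

For $0<x\le1$, the matrices of rank at most $m$ and norm at most $1$ have an $x/N$-net of size $(N/x)^{CmN}$. A ball of radius $y$ meets $\Sb$ in a set of normalized measure at most $y^{d-1}$. Hence $\Pr(\sigma_m(A)\le x)\le e^{CN\ell}x^{d-CN}$. Integration gives the first moment bound, and Jensen's inequality gives the second.
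\end{proof}

We need the Busemann--Straus--Grinberg inequality \cite{bs,grinberg}; see \cite{gardner} for Borel sets. Applied to the star-shaped set with radial function $\sqrt f$, it states that for an even Borel function $f\ge0$ on $\Sb$ and a uniformly random plane $E\subset V$,
\begin{equation}\label{e:grin}
\Eb\left(\operatorname{avg}_{\,\Sb\cap E}f\right)^d\le\left(\Eb f(A)^{d/2}\right)^2.
\end{equation}

\begin{proposition}\label{p:atyp}
There is $q>1$ with $\Eb\mu^{qd}\le e^{CN}$. Moreover, for some absolute $\veps_0>0$,
\[
\Eb\left[\frac{\mu(A,B)^n}{\sigma_8(A)(2p(A))^d};\ p(A)\ge\tfrac12-\veps_0,\ \Delta(A,B)>\delta_N\right]\le e^{-c\ell^2N}.
\]
\end{proposition}
\begin{proof}
By Jensen's inequality and \eqref{e:grin} with $f=a^q$, the first assertion follows once we show $\Eb a^{qd/2}\le e^{CN}$ for some $q\in(1,2]$.

If $\|A\|\le\delta\le1/10$, Lemmas \ref{l:edge} and \ref{l:typ}(ii) give $a^d\le\exp(CN+C\delta^2d\Delta(A)^2)$. Fix $\delta$ so small that, by \eqref{e:conc}, this has expectation at most $e^{CN}$.

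If $\|A\|>\delta$, write $\sigma=\sigma_m(A)\le1$. Substituting $v=r^2\sigma^2/2$ and using \eqref{e:group}, we get
\[
a(A)\le\sigma^{-2}I_m(\sigma),\qquad I_m(\sigma):=\int_0^\infty(1+4\delta^2v/\sigma^2)^{-1/4}(1+4v/m)^{-m/4}\,dv.
\]
Since $\lim_{m\to\infty}I_m(1)<1$, we can fix $m\ge5$ with $I_m(1)<1$. We have both $I_m(\sigma)\le I_m(1)$ and $I_m(\sigma)\le C\sigma^{1/2}$. A weighted geometric mean of these bounds gives $a(A)\le\theta\sigma^{-2b}$ with constants $\theta,b\in(0,1)$. Choose $q\in(1,2]$ with $qb<1$. By Lemma \ref{l:sigma}, these matrices contribute at most $\theta^{d/2}e^{CN\ell}\le1$ to $\Eb a^{qd/2}$.

Now define $k$ by $1/q+3/k=1$. We claim that for a small $\veps_0\le1/4$,
\begin{equation}\label{e:tilt}
\Eb\left[(2p(A))^{-kd};\,p(A)\ge\tfrac12-\veps_0\right]\le e^{CN}.
\end{equation}
On the part of this event where $\|A\|\le\delta'$, with $\delta'$ a small constant, Lemmas \ref{l:edge} and \ref{l:typ}(ii) give
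\[
-kd\log(2p)\le Ckd\left(N^{-1}+N^{-1/2}\Delta(A)+\delta'\Delta(A)^2\right)\le CN+c_1d\Delta(A)^2/2,
\]
and \eqref{e:conc} applies. The event $\|A\|>\delta'$ forces $\Delta(A)>\delta'/2$, so its probability is at most $Ce^{-c_1d\delta'^2/4}$. There we use $(2p)^{-kd}\le e^{4k\veps_0d}$ and take $\veps_0$ small. This proves \eqref{e:tilt}.

Finally, $\Pr(\Delta(A,B)>\delta_N)\le e^{-c\ell^2N}$ by \eqref{e:conc}. H\"older's inequality with exponents $q,k,k,k$ completes the proof.
\end{proof}

\section{The distribution of the last normal}\label{sec:dens}
The aim of this section is to bound the density of $\bA$ up to a factor $\exp(\Ot(\sqrt N))$. We first derive a formula of Kac--Rice type and then estimate it by deforming the contour of integration.

\subsection{An Integral Formula}
Fix $A\in\Sb$, and let $A^\perp$ be its orthogonal complement in $V$, which has dimension $n$. Put $R=(I-i\sqrt2Z)^{-1}$. Differentiating $\psi$ twice gives, for $U,U'\in A^\perp$,
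\[
\Eb\left[\ip UX\ip{U'}Xe^{i\ip ZX}\right]=\psi(Z)\left(\tr(RURU')+\tfrac12\tr(RU)\tr(RU')\right).
\]
Let $K(Z)$ be the operator on the complexification of $A^\perp$ whose bilinear form is the expression in parentheses. For real $Z$ we have $\|R\|\le1$ and $\|R-I\|\le1$. Since $\tr(RU)=\tr((R-I)U)$, the trace norm of $K(Z)$ is at most $n+N/2$.

Let $L=e^{N^3}$. For a unit vector $B\in A^\perp$ and $r>0$, define
\begin{align*}
Q_r(B)&:=\frac1\pi\int_{r/L}^{rL}\int_\R(\psi K)(tA+wB)\,dt\,dw,\\
\Xi_r(B)&:=\int_\R\int_0^1\psi\big(\alpha(rB+sA)\big)\,\psi\big((1-\alpha)(rB+sA)\big)\,d\alpha\,ds,\\
h(A)&:=\Eb_B\int_0^\infty\det Q_r(B)\,\Xi_r(B)\,\frac{dr}r,
\end{align*}
where $\Eb_B$ is the average over unit vectors of $A^\perp$. Let $\mu_r\le\mu(A,B)$ be the integral defining $Q_r$ with $|\psi|$ in place of $\psi K$. The arithmetic--geometric mean inequality for singular values, Fubini's theorem, and \eqref{e:line} give, respectively,
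\begin{equation}\label{e:crude}
|\det Q_r|\le e^{N/2}\mu_r^n,\qquad\int_0^\infty\mu_r\frac{dr}r=2N^3\mu,\qquad|\Xi_r|\le\frac C{\sigma_8(A)}.
\end{equation}
By Lemma \ref{l:sigma} and Proposition \ref{p:atyp}, the integral defining $\Eb h(A)$ thus converges absolutely.

\begin{proposition}\label{p:KR}
For every Borel set $\mathcal F\subset\Sb$, with $A$ uniform on $\Sb$,
\[
\Pr(\bA\in\mathcal F)\le CN^5\,\Eb\left[(2p(A))^{-d}|h(A)|;\,A\in\mathcal F\right]+e^{-cd}.
\]
\end{proposition}
\begin{proof}
On $\mathcal S$ there is a unique relation
\[
\alpha Y_++(1-\alpha)Y_-+\sum_{i=1}^nw_iY_i=0,\qquad0<\alpha<1,\quad w_i>0.
\]
Call the tuple \emph{regular} if it lies in $\mathcal S$, if $|Y_\pm|\le N^3$, and if $1/L<w_i<L$ for all $i$.

We first check that $\Sigma$ is regular with probability at least $1-e^{-cd}$. For $U\in\Sb$, conditioning on all Gaussian coordinates except the one along a leading eigenvector gives $\Pr(|\ip UX|\le x)\le CN^{1/4}x^{1/2}$. Also $\Pr(|X|>N^3)\le e^{-cN^3}$. By a union bound, outside an event of probability $e^{-cN^3}$ we have
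\[
L^{-1/2}\le|\ip U{X_i}|\le|X_i|\le N^3
\]
whenever $i\le3d$ and $U$ is a unit normal to $n$ other points among $X_1,\dots,X_{3d}$. If $T\le3d$, the ratio of any two coefficients in the relation for $\Sigma$ is a ratio of two such inner products, so $\Sigma$ is regular. Proposition \ref{p:rough} bounds $\Pr(T>3d)$.

By Proposition \ref{p:mix}(i), it remains to prove
\begin{equation}\label{e:KR}
\Eb[F(A_0);\text{ regular}]\le CN^52^{-d}\,\Eb[F(A)|h(A)|]
\end{equation}
for Borel $F\ge0$. Both sides define finite measures, so we may assume $F$ continuous. Let $\phi_\veps$ and $\phi_\veps^V$ be the centered Gaussian densities with covariance $\veps^2I$ on $\R$ and $V$. With $dA$ denoting surface measure, set
\begin{align*}
J_\veps&=\int_\Sb F(A)\det(A,Y_1,\dots,Y_n)^2\prod_i\phi_\veps(\ip A{Y_i})\,dA,\\
J'_\veps&=\int_0^1\int_{[1/L,L]^n}\phi_\veps^V\Big(\alpha Y_++(1-\alpha)Y_-+\sum_iw_iY_i\Big)\,dw\,d\alpha.
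\end{align*}
Let $v=|\det(A_0,Y_1,\dots,Y_n)|$. For a regular tuple, changes of variables show that, as $\veps\to0$,
\[
J_\veps\to v\,(F(A_0)+F(-A_0)),\qquad J'_\veps\to\frac1{v\,|\ip{A_0}{Y_+-Y_-}|}\ge\frac1{2N^3v}.
\]
By Fatou's lemma, the left side of \eqref{e:KR} is at most $2N^3\liminf\Eb[J_\veps J'_\veps]$.

Write $\phi_\veps$ and $\phi^V_\veps$ as Fourier integrals. For a bounded complex function $k$, expanding the two determinants gives Andr\'eief's identity
\[
\Eb\Big[\det(A,Y_1,\dots,Y_n)^2\prod_ik(Y_i)\Big]=n!\,\det\nolimits_{A^\perp}\Eb[k(X)\,X\otimes X].
\]
We obtain
\[
\Eb[J_\veps J'_\veps]=\frac{n!}{(2\pi)^d}\int_\Sb F(A)\int_Ve^{-\veps^2|\Theta|^2/2}\det Q^\veps(\Theta)\int_0^1\psi(\alpha\Theta)\psi((1-\alpha)\Theta)\,d\alpha\,d\Theta\,dA,
\]
where
\[
Q^\veps(\Theta)=\frac1{2\pi}\int_{1/L}^L\int_\R e^{-\veps^2t^2/2}(\psi K)(tA+w\Theta)\,dt\,dw.
\]
Put $\Theta=rB+sA$, so that $d\Theta=r^{n-1}dr\,dB\,ds$. Shifting $t$ by $ws$ and rescaling $w$ shows that $Q^\veps\to Q_r(B)/(2r)$ for almost every $(A,B)$, with trace norm at most $(n+N/2)\mu_r/(2r)$. The estimates behind \eqref{e:crude} justify dominated convergence. The product of the areas of the unit spheres in $V$ and $A^\perp$ is $2(2\pi)^n/(n-1)!$. Therefore
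\[
\Eb[J_\veps J'_\veps]\to\frac n\pi\,2^{-n}\,\Eb[F(A)h(A)],
\]
which proves \eqref{e:KR}.
\end{proof}

\subsection{Estimation of the Integral}
The integrand of $h$ oscillates, and taking absolute values would lose a factor $e^{cN}$. The next proposition recovers this factor.

\begin{proposition}\label{p:h}
Uniformly in $A\in\Sb$,
\[
|h(A)|\le e^{-\frac N{3\pi}+\Ot(\sqrt N)}\,\one_{\{\Delta(A)\le2\delta_N\}}+\frac{e^{CN}}{\sigma_8(A)}\,\Eb_B\left[\mu(A,B)^n;\,\Delta(A,B)>\delta_N\right].
\]
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of unit vectors $B\in A^\perp$ with $\Delta(A,B)<2\delta_N$. By \eqref{e:crude}, the complement of $\Omega$ contributes at most the second term. So assume $\Omega\neq\emptyset$, in which case $\Delta(A)\le2\delta_N$. Lemma \ref{l:typ}(i) holds throughout $\Omega$, and we use it without further mention. Write $\varrho^2=t^2+w^2$.

\smallskip
\emph{Step 1: Truncation.} For $B\in\Omega$ we have
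\[
\tr(tA+wB)^4=\varrho^4\big(2/N+\Ot(N^{-3/2})\big)\le3\varrho^4/N.
\]
By the Paley--Zygmund inequality, at least $N/12$ eigenvalues of $tA+wB$ have square at least $\varrho^2/(2N)$. Hence
\begin{equation}\label{e:decay}
|\psi(tA+wB)|\le(1+\varrho^2/N)^{-N/48}.
\end{equation}
Together with \eqref{e:mod}, this gives $|\Xi_r|\le C$, $\mu\le1+C/N$, and
\[
\mu_r\le\beta_r+C/N,\qquad\beta_r:=\sqrt{2/\pi}\int_{r/L}^{rL}e^{-w^2/2}dw\le1.
\]
If $r>N^{3/5}$, then $|\Xi_r|\le e^{-cN\ell}$ by \eqref{e:decay}. If $\beta_r<1-\ell/N$, then $\mu_r^{n-1}\le e^{-cN\ell}$. By \eqref{e:crude}, these values of $r$ contribute at most $e^{-cN\ell}$. The remaining values lie in $[1/(2L),N^{3/5}]$, which has measure $O(N^3)$ for $dr/r$. Fix one of them.

Let $\widetilde Q$ and $\widetilde\Xi$ be obtained from $Q_r$ and $\Xi_r$ by restricting the integrals to $|t|,w,|s|\le N^{3/5}$. By \eqref{e:decay}, this changes $Q_r$ (in trace norm) and $\Xi_r$ by at most $e^{-cN\ell}$. Between $Q_r$ and $\widetilde Q$ the trace norm is at most $n+CN$, so the derivative of the determinant is at most $e^{CN}$. Thus, up to an error $e^{-cN\ell}$, we have to estimate $\int_\Omega\det\widetilde Q(B)\,\widetilde\Xi(B)\,dB$, where $dB$ is now normalized measure.

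\smallskip
\emph{Step 2: Deformation.} The functions $\psi$ and $K$ are holomorphic where $\|\operatorname{Im}Z\|<1/2$. So $\widetilde Q(\zeta)$ and $\widetilde\Xi(\zeta)$ are holomorphic for $\zeta$ in the complexification of $A^\perp$ with $\|\operatorname{Im}\zeta\|<N^{-3/5}/2$. Define
\[
G(\Theta):=(\tr\Theta^2)^{-n/2}\det\widetilde Q(\zeta)\,\widetilde\Xi(\zeta),\qquad\zeta=\Theta/\sqrt{\tr\Theta^2},
\]
which is homogeneous of degree $-n$. Choose a smooth function $\eta$ with values in $[0,1]$ and compact support in $\Omega$, such that $\eta=1$ where $\Delta(A,B)\le\delta_N$ and $|\nabla\eta|\le\sqrt N$. Let $\Pi$ be the orthogonal projection of the symmetric matrices onto $A^\perp$. Put
\[
W(B):=-\gamma\,\eta(B)\,\Pi(2B^2+3A^2),
\]
and extend $W$ homogeneously of degree one. The traces of words of length three and four give
\[
|\Pi A^2|^2=\tfrac1N+\Ot(N^{-3/2}),\quad|\Pi B^2|^2=\tfrac1N+\Ot(N^{-3/2}),\quad\ip{\Pi A^2}{\Pi B^2}=\Ot(N^{-3/2}).
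\]
Consequently $\|W\|=\Ot(1/N)$, $\ip BW=\Ot(1/N)$, and
\begin{equation}\label{e:W}
|W|^2=\frac{13\gamma^2\eta^2}N+\Ot(N^{-3/2}),\qquad\ip{3A^2+6B^2}W=-\frac{21\gamma^2\eta}N+\Ot(N^{-3/2}).
\end{equation}
In particular, $G$ is holomorphic near $B+i\tau W(B)$ for $B\in\Omega$ and $0\le\tau\le1$. By Piola's identity,
\[
\partial_\tau\big[G(\Theta+i\tau W)\det(I+i\tau DW)\big]=\dv\big[G(\Theta+i\tau W)\operatorname{adj}(I+i\tau DW)\,iW\big].
\]
The field on the right is homogeneous of degree $1-n$ and vanishes off the cone over the support of $\eta$. Hence \eqref{e:div} gives
\begin{equation}\label{e:shift}
\int_\Omega\det\widetilde Q\,\widetilde\Xi\,dB=\int_\Omega G(B+iW)\det(I+iDW)\,dB.
\end{equation}

\smallskip
\emph{Step 3: The geometric factors.} We use the inequality
\begin{equation}\label{e:det}
|\det(I+E)|\le\exp\left(\operatorname{Re}\tr E+\tfrac12\|E\|_{\rm HS}^2\right),
\end{equation}
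which follows by applying $\log x\le x-1$ to the eigenvalues of $(I+E)^*(I+E)$.

Let $\mathcal L_ZU=\Pi(ZU+UZ)$, an operator on $A^\perp$. On all symmetric matrices, $U\mapsto BU+UB$ has eigenvalues $b_j+b_k$, $j\le k$, where $b_j$ are those of $B$. Their squares sum to $N+2$. Thus $\|\mathcal L_B\|_{\rm HS}^2=N+O(1)$. The real operator $DW$ differs from $-2\gamma\eta\mathcal L_B$ by an operator of rank at most two and norm $O(1)$. Also $\tr(B+iW)^2=1+2i\ip BW-|W|^2$. By \eqref{e:det} and \eqref{e:W},
\begin{equation}\label{e:geo}
\left|\big(\tr(B+iW)^2\big)^{-n/2}\det(I+iDW)\right|\le\exp\left(\left(\tfrac{13}4+2\right)\gamma^2\eta^2N+\Ot(\sqrt N)\right).
\end{equation}

\smallskip
\emph{Step 4: The determinant of $\widetilde Q$.} Now $\zeta=(1+\Ot(1/N))(B+iW)$, so $\|\zeta-B\|=\Ot(1/N)$. Moreover $\tr\zeta^2=1$ and $\tr A\zeta=0$. Let $Z=tA+w\zeta$ with $|t|,w\le N^{3/5}$. Factoring $I-i\sqrt2(tA+wB)$ out of $I-i\sqrt2Z$ and using \eqref{e:decay}, we find
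\[
|\psi(Z)|\le e^{\Ot(w)}(1+\varrho^2/N)^{-N/48}.
\]
This shows that $|\widetilde\Xi(\zeta)|\le e^{\Ot(1)}$. It also shows that, for a suitable constant $C_1$, the region $\varrho>\ell^{C_1}$ contributes less than any power of $1/N$ to the integrals below.

For $\varrho\le\ell^{C_1}$ we have $\|Z\|=\Ot(N^{-1/2})$, $|Z|=\Ot(1)$, $\tr Z^3=\Ot(1/N)$, and $\tr Z^4=2\varrho^4/N+\Ot(N^{-3/2})$. Expanding the logarithm of the determinant yields
\begin{equation}\label{e:psi}
\psi(Z)=e^{-\varrho^2/2}\left(1-\frac{i\sqrt2}3\tr Z^3+\frac{\varrho^4}N+\Ot(N^{-3/2})\right).
\end{equation}
The weight $\pi^{-1}e^{-\varrho^2/2}$ is a probability density on the half-plane $w>0$. Under it, terms odd in $t$ have mean zero, and
\[
w,\quad t^2w,\quad w^3,\quad\varrho^2,\quad\varrho^4\qquad\text{have means}\qquad\sqrt{2/\pi},\quad\sqrt{2/\pi},\quad2\sqrt{2/\pi},\quad2,\quad8.
\]
Since $\beta_r\ge1-\ell/N$, restricting to our domain changes these moments by $\Ot(1/N)$.

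Let $m$ be the integral defining $\widetilde Q(\zeta)$ with $K$ omitted. Then
\[
m=\beta_r+\frac8N-i\gamma\tr(3A^2\zeta+2\zeta^3)+\Ot(N^{-3/2})=1+\Ot(1/N).
\]
The imaginary part of $\tr(3A^2\zeta+2\zeta^3)$ is $\ip{3A^2+6B^2}W+\Ot(N^{-3/2})$. So \eqref{e:W} and $\beta_r\le1$ give
\begin{equation}\label{e:m}
|m|^n\le\exp\left(4N-\tfrac{21}2\gamma^2\eta N+\Ot(\sqrt N)\right).
\end{equation}

Next, $R=I+i\sqrt2Z-2Z^2+\Ot(N^{-3/2})$ in operator norm. The rank-one part of $K(Z)$ has norm at most $|R-I|^2=\Ot(1)$. The map $U\mapsto RUR$ on all symmetric matrices has trace $\frac12((\tr R)^2+\tr R^2)$, where $\tr R=N-2\varrho^2+\Ot(N^{-1/2})$ and $\tr R^2=N+\Ot(1)$. Compressing it to $A^\perp$ removes only two dimensions. Hence
\[
\tr(K(Z)-I)=-2N\varrho^2+\Ot(\sqrt N),\qquad\big\|K(Z)-I-i\sqrt2(t\mathcal L_A+w\mathcal L_B)\big\|_{\rm HS}=\Ot(1).
\]
The operator $E:=\widetilde Q(\zeta)/m-I$ is the average of $K(Z)-I$ with weight $\psi(Z)/(\pi m)$. By \eqref{e:psi}, this weight is $\pi^{-1}e^{-\varrho^2/2}(1+\Ot(1/N))$. Therefore
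\[
\tr E=-4N+\Ot(\sqrt N),\qquad\big\|E-\tfrac{2i}{\sqrt\pi}\mathcal L_B\big\|_{\rm HS}=\Ot(1),
\]
and \eqref{e:det} gives
\begin{equation}\label{e:E}
|\det(I+E)|\le\exp\left(-4N+\tfrac2\pi N+\Ot(\sqrt N)\right).
\end{equation}

\smallskip
\emph{Step 5: Conclusion.} Multiply \eqref{e:geo}, \eqref{e:m} and \eqref{e:E}, and note that $\frac{21}4\gamma^2=\frac7{3\pi}$. The modulus of the integrand on the right of \eqref{e:shift} is at most
\[
\exp\left(\frac{2N}\pi-\frac{7N}{3\pi}(2\eta-\eta^2)+\Ot(\sqrt N)\right).
\]
Where $\eta=1$, this is $\exp(-\frac N{3\pi}+\Ot(\sqrt N))$. Elsewhere $\Delta(A,B)>\delta_N$, and the bound $e^{CN}$ is absorbed by the second term of the proposition, because $\mu\ge1\ge\sigma_8(A)$. Integration in $r$ costs a factor $O(N^3)$.
\end{proof}

\section{The probability that a random frame is scalable}\label{sec:prob}
We now combine the preceding estimates. The last preparatory statement locates the mixing parameter to within $o(1/N)$.

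\begin{proposition}\label{p:bias}
For large $N$,
\[
\Pr\left(\left|\bp-\frac12+\frac2{3\pi N}\right|>N^{-6/5}\right)\le e^{-N^{3/5}/4}.
\]
\end{proposition}
\begin{proof}
By Proposition \ref{p:rough}, $\Pr(\bp<\frac12-\veps_0)\le2e^{-cd}$. Let $\mathcal F$ be the set of $A\in\Sb$ with $p(A)\ge\frac12-\veps_0$ and $|p(A)-\frac12+\frac2{3\pi N}|>N^{-6/5}$. Propositions \ref{p:KR}, \ref{p:h} and \ref{p:atyp} give
\[
\Pr(\bA\in\mathcal F)\le e^{-\frac N{3\pi}+\Ot(\sqrt N)}\,\Eb\left[(2p(A))^{-d};\,A\in\mathcal F,\ \Delta(A)\le2\delta_N\right]+e^{-c\ell^2N}.
\]
Put $x=d\tr A^3+\frac32\gamma N$. When $\Delta(A)\le2\delta_N$, Lemmas \ref{l:edge} and \ref{l:typ}(i) show that
\[
(2p(A))^{-d}=e^{-\gamma d\tr A^3+\Ot(\sqrt N)},\qquad p(A)-\frac12+\frac2{3\pi N}=\frac{\gamma x}{2d}+\Ot(N^{-3/2}).
\]
So $|x|\ge N^{4/5}$ on the event in question. For $\lambda=\pm\frac23N^{-1/5}$, Lemma \ref{l:mgf} gives
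\begin{align*}
\Eb\left[e^{-\gamma d\tr A^3+\lambda x};\,\Delta(A)\le2\delta_N\right]&\le\exp\left(\tfrac34(\gamma-\lambda)^2N+\tfrac32\gamma\lambda N+\Ot(\sqrt N)\right)\\
&=\exp\left(\tfrac N{3\pi}+\tfrac13N^{3/5}+\Ot(\sqrt N)\right).
\end{align*}
For one of the two signs, $\lambda x\ge\frac23N^{3/5}$. The terms $\pm N/(3\pi)$ cancel, and we obtain
\[
\Pr(\bA\in\mathcal F)\le\exp\left(-\tfrac13N^{3/5}+\Ot(\sqrt N)\right).\qedhere
\]
\end{proof}

The function $p$ is continuous on $\Sb$. Let $\tau_N:=\min_{\Sb}p$, which is the halfspace depth of the origin for the law of $X$. Paindaveine and Van Bever \cite{pvb1,pvb2} proved that $\tau_N=\Pr(u_1^2>1/N)$, where $u$ is uniform on the unit sphere of $\R^N$. We use their result only to make the constant in (iii) below explicit.

\begin{theorem}\label{thm:main}
Let $P_{M,N}$ be the probability that $M$ independent uniform unit vectors in $\R^N$ form a scalable frame.
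\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for all $N\ge2$ and $M\ge1$,
\[
\left|P_{M,N}-\mathcal G\left(\frac{M-N^2-N}N-\frac4{3\pi}\right)\right|\le CN^{-1/5}.
\]
\item[(ii)] For every $\veps>0$ there are $c>0$ and $N_0$ such that $1-P_{M,N}\le e^{-cM}$ whenever $N\ge N_0$ and $M\ge(1+\veps)N^2$.
\item[(iii)] For all $N\ge2$ and $M\ge1$,
\[
(1-\tau_N)^M\le1-P_{M,N}\le\Pr(\Bin(M-1,\tau_N)<d).
\]
In particular, $\lim_{M\to\infty}(1-P_{M,N})^{1/M}=1-\tau_N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i). We may assume that $N$ is large. Write $M=N^2+N+xN$, and suppose first that $|x|\le2\ell$. Outside the exceptional event of Proposition \ref{p:bias},
\[
(M-1)\bp-d=\frac N2\left(x-\frac4{3\pi}+O(N^{-1/5})\right),\qquad(M-1)\bp(1-\bp)=\frac{N^2}4\left(1+O(\ell/N)\right).
\]
The claim follows from Proposition \ref{p:mix}(iii) and the Berry--Esseen theorem. It extends to $|x|>2\ell$ because $P_{M,N}$ is nondecreasing in $M$.

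(ii). We may assume $\veps\le1$. For large $N$, the sample contains at least $M/(6d)$ disjoint blocks of size $\lfloor(2+\veps)d\rfloor$. If the frame is not scalable, then none of the blocks is. Now apply Proposition \ref{p:rough} and independence.

(iii). Let $A$ minimize $p$. With probability $(1-\tau_N)^M$, all of $\ip A{X_1},\dots,\ip A{X_M}$ are positive, and then $T>M$. The upper bound follows from Proposition \ref{p:mix}(iii), since $\bp\ge\tau_N$. For fixed $N$ it is $O(M^{d-1}(1-\tau_N)^M)$, which gives the limit.
\end{proof}

\begin{remark}
(a) The exponential rate in (iii) can also be deduced by combining the recursion of \cite{hlo} with \cite{pvb1,pvb2}. We include it because it settles the question of the exponent left by \cite[Theorem 4.9]{ckopw}.

(b) In the notation of \cite{ckopw}, $\tau_N=2A_a^{N-1}$, where $A_a^{N-1}$ is the relative area of a cap of angular radius $\arccos N^{-1/2}$. The lower bound is printed there as $(1-A_a^{N-1})^{M-N}$, which for $N=2$ and $M=4$ would give $1/2\ge9/16$. The argument given there needs the vectors to avoid two antipodal caps. With this correction its base becomes $1-\tau_N$, which is optimal by (iii).

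(c) We do not claim that the error term $N^{-1/5}$ in (i) is optimal.
\end{remark}

\end{document}
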